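\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The degree of the diagonal centraliser of $sl(N)$]{Divided differences\\ and\\ the degree of the diagonal centraliser of $sl(N)$}
\author{Claude}
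\date{Autonomous unpublished manuscript}

\begin{abstract}
The centraliser $Z_L(sl(N))$ of the diagonal copy of $sl(N)$ in $U(sl(N))^{\otimes L}$ is generated by polarised traces. Classical invariant theory bounds the degrees that are needed by $N^2$, and Kuzmin's conjecture would replace this by $N(N+1)/2$. It is shown that degree $\lfloor (N+1)^2/4\rfloor$ is enough, for all $N$ and $L$, once a single Casimir element of one tensor factor is inverted. It is also shown that for $L\geq 2$ no smaller degree is enough, with or without this inversion. The exact degree of generation is thus obtained when one highest weight is generic and the others are left free. It is asymptotically one half of its commutative counterpart. The lower bound extends to every simple Lie algebra: the diagonal centraliser needs at least as many generators as there are Weyl conjugates of fundamental weights, and one of them has degree greater than $\dim G/P$ for every maximal parabolic subgroup $P$.
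\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the first fundamental theorem for the algebra that governs the Clebsch--Gordan series of $sl(N)$. That algebra is the centraliser $Z_L(sl(N))$ of the diagonal embedding in $U(sl(N))^{\otimes L}$, and the question is up to which degree one must go in order to generate it. Three numbers are involved:
\[
N^2\ ,\qquad \frac{N(N+1)}{2}\ ,\qquad d_N:=\Bigl\lfloor\frac{(N+1)^2}{4}\Bigr\rfloor\ .
\]
The first is the bound inherited from commutative invariant theory, and the second is the best bound that this theory could ever give. We prove that the third is the exact answer as soon as the Casimir elements of one tensor factor take generic values (Theorem \ref{thm-main}). The genericity condition does not depend on $L$, and nothing is asked of the other factors. Without any genericity, $d_N$ remains a lower bound, so that the degree of $Z_L(sl(N))$ itself has order $N^2$. Let us first recall where the question comes from.

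The algebra $Z_L(sl(N))$ maps onto the algebra of intertwiners of any tensor product of $L$ irreducible finite-dimensional representations. It is therefore the source of the operators used to resolve multiplicities. Its associated graded algebra is the ring of invariants of $L$ traceless matrices. By the work of Procesi \cite{Pr} and Razmyslov \cite{Ra}, this ring is generated by traces of words of length at most $N^2$; a recent preprint \cite{Go} lowers this to $N^2-2$ for $N\geq 3$. For large $L$, length $N(N+1)/2$ is necessary by a theorem of Kuzmin \cite{Ku}, who conjectured that it is sufficient. This is known for $N\leq 4$ \cite{VL}.

Cramp\'e, Poulain d'Andecy and Vinet \cite{CPV} lifted these upper bounds to $Z_L(sl(N))$ and described $Z_2(sl(3))$ completely, as a quotient of a Calabi--Yau algebra. They noticed that the generator of degree $6$ can be replaced by a commutator, so that degree $4$ suffices. In the same way, $Z_L(sl(2))$ is generated in degree $2$ instead of $3$ \cite{CGPV}. Noncommutative algebras of invariants can need far fewer generators than their graded versions, as the theorem of Levasseur and Stafford on invariant differential operators shows \cite{LS}. One could therefore hope that the values $2$ and $4$ begin a linear sequence, and that a small set of generators exists in every rank.

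We find that commutators gain a factor of two, and no more. The sequence $d_N$ continues as $2,4,6,9,12,16,\dots$, and the number of generators of $Z_2(sl(N))$ is at least $2^N+N-3$. For $N=3$ this number is $8$, so the generating set of \cite{CPV} is as small as possible.

The two bounds have different origins. For the upper bound, we diagonalise the first matrix. The commutator then becomes the Poisson bracket given by the rational dynamical $r$-matrix (see \cite{EV}), and the generators correspond to cycles on the set of eigenvalues. The main observation is that the linear forms which vanish on a suitable family of brackets are preserved by the divided difference operators of \cite{BGG}. For the lower bound, we differentiate the characters by which the centraliser acts on the extremal components of tensor products, considered by Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. We compute them with a homomorphism of the kind introduced by Lepowsky \cite{Le}.

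Two things are not proved here. We do not remove the genericity assumption from the upper bound, and we do not settle Kuzmin's conjecture on the commutative ring.

The paper is organised as follows. Section \ref{sec-traces} fixes the notation and defines the short polarised traces. Section \ref{sec-dd} contains the statement on divided differences. It is used in Section \ref{sec-upper} to show that the short traces generate. Lower bounds for an arbitrary simple Lie algebra are obtained in Section \ref{sec-lower}. The two are combined in Section \ref{sec-spec}, and Section \ref{sec-conc} lists some remaining questions.

\section{Polarised traces and their degrees}\label{sec-traces}

\subsection{The diagonal centraliser}
Let $\g$ be a complex reductive Lie algebra and let $\delta:U(\g)\to U(\g)^{\otimes L}$ be the diagonal embedding. We write $Z_L(\g)$ for the centraliser of the image of $\delta$. It is filtered by the PBW degree, and its quotients are given the quotient filtration. Since $\g$ acts semisimply on all the algebras considered below, taking invariants preserves surjections and commutes with passing to associated graded algebras.

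\begin{definition}
For a filtered algebra $A$, we denote by $\beta(A)$ the least $d$ such that $A$ is generated by its elements of degree at most $d$.
\end{definition}

The centre of the first copy of $U(\g)$ is a central subalgebra of $Z_L(\g)$, which we call $R$. For a weight $\lambda$ and $r\in R$, let $r(\lambda)$ be the value of $r$ on the Verma module $M_\lambda$ of highest weight $\lambda$.

\begin{definition}
The algebra $Z_L(\g)^{\lambda}$ is the quotient of $Z_L(\g)$ by the relations $r=r(\lambda)$, $r\in R$.
\end{definition}

Only the first factor is specialised here. The Casimir elements of the other factors and the total Casimir elements are not given any value.

\subsection{Short traces}
Let $N\geq 2$. We write $e_{pq}^{(a)}$ for the standard generator $e_{pq}$ of $gl(N)$ placed in the $a$-th factor. With summation over repeated indices, the polarised traces are
\[
T^{(a_1,\dots,a_d)}=e_{i_2i_1}^{(a_1)}e_{i_3i_2}^{(a_2)}\cdots e_{i_1i_d}^{(a_d)}\ \in Z_L(gl(N))\ .
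\]
We keep the same names for their images in the quotient $Z_L(sl(N))$. We identify $e^{(a)}_{pq}$ with the $(q,p)$ entry of a generic matrix $y^{(a)}$. The symbol of $T^{(a_1,\dots,a_d)}$ is then $\Tr(y^{(a_1)}\cdots y^{(a_d)})$. The following consequence of \cite{Pr,Ra} is recorded in \cite[Section 3]{CPV}.

\begin{prop}\label{prop-RP}
The algebra $Z_L(gl(N))$ is generated by the polarised traces of degree at most $N^2$.
\end{prop}

\begin{definition}
The \emph{depth} of $T^{(a_1,\dots,a_d)}$ is the number $k$ of indices $a_i$ different from $1$. This polarised trace is called \emph{short} if
\[
k=0\ \text{ and }\ d\leq N\,,\qquad\text{or}\qquad 1\leq k\leq N\ \text{ and }\ d\leq k(N+1-k)\ .
\]
\end{definition}

The short traces of depth $0$ generate $R$. The maximum of $k(N+1-k)$ is $d_N$, so all short traces have degree at most $d_N$.

\begin{ex}
For $N=3$ and $L=2$, the short traces of degree at least $2$ are, up to the order of their indices,
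\[
T^{(1,1)},\ T^{(1,1,1)},\quad T^{(1,2)},\ T^{(1,1,2)},\quad T^{(2,2)},\ T^{(1,2,2)},\ T^{(1,1,2,2)},\quad T^{(2,2,2)}\ .
\]
These are the eight generators of $Z_2(sl(3))$ found in \cite{CPV}.
\end{ex}

\section{Divided differences on words with distinct letters}\label{sec-dd}

We fix distinct complex numbers $t_1,\dots,t_N$ and set $t_{il}=t_i-t_l$. For $1\leq k\leq N$, let $I_k$ be the set of words $w=(w_1,\dots,w_k)$ with distinct letters in $\{1,\dots,N\}$. A function $\phi:I_k\to\C$ is paired with a polynomial $F\in\C[X_1,\dots,X_k]$ by
\[
(\phi,F)=\sum_{w\in I_k}\phi(w)\,F(t_{w_1},\dots,t_{w_k})\ .
\]
For $\phi\neq0$, the \emph{order} $\ord(\phi)$ is the least degree of a polynomial $F$ with $(\phi,F)\neq 0$. By Lagrange interpolation it is at most $k(N-1)$.

For $p\neq q$, let $s_{pq}$ exchange the letters in positions $p$ and $q$, and set
\[
(\partial_{pq}\phi)(w)=\frac{\phi(w)-\phi(s_{pq}w)}{t_{w_p}-t_{w_q}}\ .
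\]
The function $\partial_{pq}\phi=\partial_{qp}\phi$ is invariant under $s_{pq}$.

\begin{definition}
A function $\phi$ on $I_k$ is \emph{balanced} if, for all $p\neq q$ and every choice of distinct letters in the positions other than $q$,
\begin{equation}\label{balanced}
\sum_{w_q}(\partial_{pq}\phi)(w)=0\ .
\end{equation}
The sum is over the $N-k+1$ letters which are still available.
\end{definition}

Conditions \eqref{balanced} for $(p,q)$ and for $(q,p)$ are equivalent. The balanced functions form a vector space which is stable under permutations of the positions.

\begin{lemma}\label{lem-dd}
Let $\phi$ be balanced and let $\psi=\partial_{pq}\phi$. Then $\psi$ is balanced. If $\psi\neq0$, then $\ord(\psi)>\ord(\phi)$.
\end{lemma}

\begin{proof}
The function $\eta=\phi-\phi\circ s_{pq}$ is balanced, and $\psi(w)=\eta(w)/t_{w_pw_q}$. We check \eqref{balanced} for $\psi$ and each pair of positions. For the pair $\{p,q\}$ it holds since $\psi$ is $s_{pq}$-invariant. For a pair disjoint from $\{p,q\}$ it follows from the condition for $\eta$, since $t_{w_pw_q}$ is constant in the sum. By the $s_{pq}$-invariance of $\psi$, it remains to treat a pair $\{q,r\}$ with $r\neq p,q$.

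We fix the letters outside the positions $p,q,r$, and display only the letters in these three positions, in this order. Let $m$ and $i$ be two further letters, and let $l$ run over the remaining ones. The condition for $\eta$ and the pair $\{q,r\}$ reads
\[
\sum_l\frac{\eta(m,i,l)}{t_{il}}=\sum_l\frac{\eta(m,l,i)}{t_{il}}\ .
\]
Using it, and then $t_{ml}-t_{mi}=t_{il}$, we obtain
\[
\sum_l\frac{\psi(m,i,l)-\psi(m,l,i)}{t_{il}}
=\sum_l\frac{\eta(m,l,i)}{t_{il}}\Bigl(\frac1{t_{mi}}-\frac1{t_{ml}}\Bigr)
=\frac1{t_{mi}}\sum_l\psi(m,l,i)\ .
\]
The last sum vanishes by \eqref{balanced} for $\phi$. So $\psi$ is balanced.

Now let $F$ have degree at most $\ord(\phi)$. We write $F=F_0+(X_p-X_q)F_1$, where $F_0$ does not involve $X_q$ and $\deg F_1<\ord(\phi)$. Condition \eqref{balanced} gives $(\psi,F_0)=0$. Moreover
\[
\bigl(\psi,(X_p-X_q)F_1\bigr)=(\eta,F_1)=(\phi,F_1-s_{pq}F_1)=0\ .
\]
Hence $(\psi,F)=0$.
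\end{proof}

\begin{prop}\label{prop-order}
A non-zero balanced function on $I_k$ has order at most $k(N-k)$.
\end{prop}

\begin{proof}
Choose a non-zero balanced function $\phi$ whose order is as large as possible. By Lemma \ref{lem-dd}, all the $\partial_{pq}\phi$ vanish. So $\phi(w)$ depends only on the set of letters of $w$. Let $S$ be a set on which $\phi$ does not vanish, and take
\[
F=\prod_{p=1}^k\ \prod_{l\notin S}(X_p-t_l)\ .
\]
This polynomial has the same non-zero value on all orderings of $S$, and vanishes on the other words of $I_k$. Therefore $(\phi,F)\neq0$, and $\ord(\phi)\leq\deg F=k(N-k)$.
\end{proof}

\section{Generation by the short traces}\label{sec-upper}

In this section $\g=gl(N)$ and $G=GL(N)$, and $H$ is the group of diagonal matrices. We write $x=y^{(1)}$ for the first matrix and $\fa=\g^{\oplus(L-1)}$ for the sum of the other copies of $\g$. The discriminant of the characteristic polynomial of $x$ is denoted $\disc$.

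\subsection{A Poisson bracket on the invariants}
The ring of invariants is graded by the depth:
\[
C=\bigoplus_{k\geq0}C_k\,,\qquad C_k=\bigl(S(\g)\otimes S^k(\fa)\bigr)^G\ .
\]
Each $C_k$ is a module of covariants, and so is finitely generated over $C_0=S(\g)^G$. We equip $C$ with the Lie--Poisson bracket of the first matrix alone:
\[
\{u,v\}=\Tr\bigl(x\,[\nabla u,\nabla v]\bigr)\ .
\]
Here $\nabla$ is the gradient with respect to $x$ for the trace form. We have $\{C_a,C_b\}\subset C_{a+b}$ and $\{C_0,C\}=0$.

For $k\geq1$, let $B_k\subset C_k$ be the $C_0$-submodule spanned by:
\begin{itemize}
\item the symbols of the short traces of depth $k$;
\item the elements $uv$ and $\{u,v\}$, with $u\in C_a$, $v\in C_b$, $a,b\geq1$ and $a+b=k$.
\end{itemize}

\begin{prop}\label{prop-classical}
The $C_0$-module $C_k/B_k$ is annihilated by a power of $\disc$.
\end{prop}

\begin{proof}
The module is finitely generated. By Nakayama's lemma and the Nullstellensatz, it is enough to show that its fibre vanishes at every characteristic polynomial with distinct roots $t_1,\dots,t_N$.

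\medskip
\noindent\emph{The fibre.} The matrices with this characteristic polynomial form a reduced scheme, which is a single orbit $G/H$. So evaluation at $x=\mathrm{diag}(t_1,\dots,t_N)$ identifies the fibre of $C$ with $S(\fa)^H$. This algebra is spanned by products of the monomials
\begin{equation}\label{cycle}
[w]=y^{(b_1)}_{w_1w_2}\,y^{(b_2)}_{w_2w_3}\cdots y^{(b_j)}_{w_jw_1}\,,\qquad b_1,\dots,b_j\in\{2,\dots,L\}\ .
\end{equation}
Call an element \emph{decomposable} if it is a sum of products of two $H$-invariants of positive degree. An invariant monomial is decomposable unless it is of the form \eqref{cycle} with distinct letters. In particular, it is decomposable if it has a repeated row index or a repeated column index. This settles the case $k>N$, and we now assume $k\leq N$.

\medskip
\noindent\emph{The bracket on the fibre.} Let $E_{il}$ be the matrix units, and let $\xi_{il}$ be the derivation of $S(\fa)$ which sends each matrix $y=y^{(b)}$, $b\geq2$, to $[E_{il},y]$. On the entries,
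\[
\xi_{il}(y_{mn})=\delta_{mi}\,y_{ln}-\delta_{nl}\,y_{mi}\ .
\]
For $u\in C$, invariance under $G$ gives $\Tr(\nabla u\,[E_{il},x])+\xi_{il}u=0$. At our diagonal matrix $x$, this means that $(\nabla u)_{li}=\xi_{il}u/t_{il}$ for $i\neq l$. Since $\{u,v\}=\sum_{i\neq l}t_{il}(\nabla u)_{il}(\nabla v)_{li}$, the bracket induced on $S(\fa)^H$ is
\begin{equation}\label{dyn}
\{u,v\}=\sum_{i\neq l}\frac{(\xi_{il}u)(\xi_{li}v)}{t_{il}}\ .
\end{equation}

\medskip
\noindent\emph{Two cycles with one common letter.} Fix $b_1,\dots,b_k$ and two positions $p<q$. Let $w$ be a word of length $k$ with $w_p=w_q=i$ and no other repetition. Then $[w]=uv$, where $u$ is the product of the factors number $p,\dots,q-1$ in \eqref{cycle}, and $v$ is the product of the others. Both $u$ and $v$ are $H$-invariant.

In $uv$ the letter $i$ occurs twice as a row index and twice as a column index. Each term of \eqref{dyn} changes one index of $u$ and one index of $v$. A term is therefore decomposable unless it changes one row index $i$ and one column index $i$. This happens in two ways.
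\begin{itemize}
\item The derivation $\xi_{il}$ changes the row index $i$ of $u$, and $\xi_{li}$ changes the column index $i$ of $v$. This replaces $w_p$ by $l$, with coefficient $-1/t_{il}$.
\item The derivation $\xi_{li}$ changes the column index $i$ of $u$, and $\xi_{il}$ changes the row index $i$ of $v$. This replaces $w_q$ by $l$, with coefficient $1/t_{il}$.
\end{itemize}
Displaying only the positions $p$ and $q$, we get, modulo decomposable elements,
\begin{equation}\label{overlap}
\{u,v\}\equiv\sum_{l\notin\{w_1,\dots,w_k\}}\frac{[\,\cdots i\cdots l\cdots]-[\,\cdots l\cdots i\cdots]}{t_{il}}\ .
\end{equation}

\medskip
\noindent\emph{End of the proof.} Let $f$ be a linear form on $S^k(\fa)^H$ which vanishes on the image of $B_k$. Fix $b_1,\dots,b_k$ and put $\phi(w)=f([w])$ for $w\in I_k$. By \eqref{overlap}, the function $\phi$ is balanced. Moreover, since $f$ vanishes on decomposable elements,
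\[
f\Bigl(\Tr\bigl(x^{n_1}y^{(b_1)}\cdots x^{n_k}y^{(b_k)}\bigr)\Bigr)=\bigl(\phi,X_1^{n_1}\cdots X_k^{n_k}\bigr)\ .
\]
The trace is short when $n_1+\dots+n_k\leq k(N-k)$, so the right-hand side is zero in that range. Proposition \ref{prop-order} gives $\phi=0$. As $b_1,\dots,b_k$ were arbitrary, $f=0$.
\end{proof}

\begin{rem}\label{rem-comm}
Without the brackets, the same argument gives exactly Kuzmin's number. Indeed, the polynomial $\prod_p\prod_{l\notin\{w_1,\dots,w_p\}}(X_p-t_l)$ vanishes on all words of $I_k$ except $w$. So traces of degree at most $\sum_{p\leq k}(N+1-p)\leq N(N+1)/2$ generate $C[\disc^{-1}]$ over $C_0[\disc^{-1}]$. For $L\geq3$ this degree is needed: take $k=N$, $(b_1,\dots,b_N)=(3,2,\dots,2)$, and for $\phi$ the sign of a permutation, whose order is $N(N-1)/2$. The gain in Proposition \ref{prop-classical} is thus due to the brackets and not to the localisation.
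\end{rem}

\subsection{Passage to the enveloping algebra}

\begin{thm}\label{thm-upper}
For each $N\geq2$ there is a Casimir element $c\in R$, whose symbol is a power of the discriminant, with the following property. For every $L$, the algebra $Z_L(gl(N))[c^{-1}]$ is generated by $c^{-1}$ and the short traces. The same holds for $Z_L(sl(N))$.
\end{thm}

\begin{proof}
We first fix $L$. Filter $Z_L(gl(N))$ by the depth, that is, by the PBW degree in $U(\fa)$. The associated graded algebra is
\[
\overline Z=\bigoplus_{k\geq0}\overline Z_k\,,\qquad \overline Z_k=\bigl(U(\g)\otimes S^k(\fa)\bigr)^G\,,\qquad \overline Z_0=R\ .
\]
For $k\geq1$, let $W_k\subset\overline Z_k$ be the $R$-submodule spanned by the images of the short traces of depth $k$ and by the products $\overline Z_a\overline Z_b$ with $a,b\geq1$ and $a+b=k$.

Next we filter $\overline Z_k$ by the PBW degree in $U(\g)$, so that $\gr\overline Z_k=C_k$. Let $u\in C_a$ and $v\in C_b$ be homogeneous in $x$, with lifts $\tilde u$ and $\tilde v$. Both $\tilde u\tilde v$ and $\tilde u\tilde v-\tilde v\tilde u$ lie in $W_k$. Their classes in degrees $\deg u+\deg v$ and $\deg u+\deg v-1$ are $uv$ and $\{u,v\}$. Therefore $\gr W_k\supset B_k$.

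Put $Q=\overline Z_k/W_k$. By Proposition \ref{prop-classical}, $\gr Q$ is a finitely generated $C_0$-module killed by some power $\disc^m$. Choose $\theta\in R$ with symbol $\disc^m$, and elements $q_1,\dots,q_n\in Q$, of degrees $\nu_1,\dots,\nu_n$, whose symbols generate $\gr Q$. Then the $q_i$ generate $Q$, and
\[
\theta q_i=\sum_j r_{ij}q_j\,,\qquad r_{ij}\in R\,,\qquad \deg r_{ij}<\deg\theta+\nu_i-\nu_j\ .
\]
The element $c_k=\det(\theta\,\delta_{ij}-r_{ij})$ annihilates $Q$, and the inequalities show that its symbol is $\disc^{mn}$. We set $c=c_1c_2\cdots c_{N^2}$.

Let $A$ be the algebra generated by $c^{-1}$ and the short traces. We show by induction on $k\leq N^2$ that $A$ contains every $z\in Z_L(gl(N))$ of depth at most $k$. For $k=0$, this says that $R\subset A$. For $k\geq1$, the class of $cz$ in $\overline Z_k$ lies in $W_k$. So $cz$ is the sum of an $R$-linear combination of short traces, of products of elements of depth less than $k$, and of an element of depth less than $k$. Hence $z\in A$. By Proposition \ref{prop-RP}, $A=Z_L(gl(N))[c^{-1}]$.

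The element $c$ obtained for $L_0=N^2+1$ works for every $L$. For $L<L_0$, apply the counit to the superfluous factors, which sends a short trace to a short trace or to $0$. For $L>L_0$, each generator in Proposition \ref{prop-RP} lies in a copy of $Z_{L_0}(gl(N))$ which involves the first factor.

Finally, $Z_L(sl(N))$ is a quotient of $Z_L(gl(N))$. The discriminant does not vanish identically on traceless matrices, so the image of $c$ has the required symbol.
\end{proof}

\section{Extremal components and lower bounds}\label{sec-lower}

In this section $\g=\n_-\oplus\h\oplus\n_+$ is any complex simple Lie algebra, $U=U(\g)$, and $G$ is the simply connected group. The Weyl group $W$ acts on $\h^*$ linearly, and also by $w\cdot\lambda=w(\lambda+\rho)-\rho$. We denote by $\cE$ the set of all $W$-conjugates of the fundamental weights. For $\varpi\in\cE$, let $n(\varpi)$ be the number of roots $\alpha$ with $\langle\varpi,\alpha^\vee\rangle>0$. This is $\dim G/P$ for the corresponding maximal parabolic subgroup $P$.

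Leading terms can cancel in a filtered algebra, so a lower bound for $\beta$ cannot be read off from the associated graded Poisson algebra. We shall construct derivations of $Z_2(\g)$ itself.

\subsection{A family of characters}
Let $\varepsilon$ and $\sigma$ be the counit and the antipode of $U$. For $\lambda\in\h^*$, define a linear map $\pi_\lambda:U\otimes U\to U$ by
\begin{equation}\label{pi}
\pi_\lambda(u_-u_0u_+\otimes b)=\varepsilon(u_+)\,u_0(\lambda)\,\sigma(u_-)\,b\,,
\end{equation}
where $u_\pm\in U(\n_\pm)$, $u_0\in U(\h)=\C[\h^*]$ and $b\in U$. Two properties follow directly from this formula.
\begin{itemize}
\item[(a)] If $z$ has degree at most $d$, then $\pi_\lambda(z)$ is a sum of terms $p(\lambda)b$, with $p$ a polynomial, $b\in U$ and $\deg p+\deg b\leq d$.
\item[(b)] Suppose that $z$ has degree $n$ in the first factor, with leading term $\bar z\in S^n(\g)\otimes U$. Then $\pi_\lambda(z)=\bar z(\lambda)$ up to terms of degree less than $n$ in $\lambda$. Here $\lambda$ is extended by zero on $\n_\pm$.
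\end{itemize}

Let $E$ be a finite-dimensional module and let $v_\lambda$ be the highest weight vector of $M_\lambda$. The map $e\mapsto v_\lambda\otimes e$ identifies $E$ with the space of coinvariants
\[
(M_\lambda\otimes E)\big/\delta(\n_-)(M_\lambda\otimes E)\ .
\]
An element $z\in Z_2(\g)$ acts on this space and preserves its weight spaces. Since $fv\otimes e\equiv-v\otimes fe$ for $f\in\n_-$, it acts there by $\pi_\lambda(z)$.

For $\varpi\in\cE$, let $v_\varpi$ be a vector of weight $\varpi$ in the fundamental representation for which $\varpi$ is extremal, and let $v_\varpi^*$ be the dual weight vector. The function
\[
\Delta_\varpi(g)=v_\varpi^*(g\,v_\varpi)
\]
is a generalised principal minor on $G$, with $\Delta_\varpi(1)=1$. We view $U$ as the algebra of distributions on $G$ supported at $1$, and write $\langle u,\varphi\rangle$ for the value of $u$ on a germ $\varphi$.

Take $s\in\mathbb{Z}_{\geq0}$, and let $E$ be irreducible with extremal weight $s\varpi$. The weight space $E_{s\varpi}$ is a line, spanned by $v_\varpi^{\otimes s}$. So $Z_2(\g)$ acts on the corresponding line of coinvariants by the character
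\begin{equation}\label{chi}
\chi_{\lambda,s\varpi}(z)=\bigl\langle\pi_\lambda(z),\Delta_\varpi^{\,s}\bigr\rangle\ .
\end{equation}
This is a polynomial in $\lambda$ and $s$, since $\Delta_\varpi^{\,s}=\exp(s\log\Delta_\varpi)$ and $\log\Delta_\varpi$ vanishes at $1$. For $s=0$ we get a character $\chi_{\lambda,0}$ which does not depend on $\varpi$.

\begin{lemma}\label{lem-equiv}
For $w\in W$ we have $\chi_{w\cdot\lambda,\,s\,w\varpi}=\chi_{\lambda,s\varpi}$.
\end{lemma}

\begin{proof}
Fix $s\in\mathbb{Z}_{\geq0}$ and $E$ as above. Both sides are polynomial in $\lambda$. So we may assume that $\lambda$ is dominant integral, and that $\lambda+\gamma$ is dominant for every weight $\gamma$ of $E$.

The module $M_\lambda\otimes E$ has a filtration with quotients $M_{\lambda+\gamma}$, each taken $\dim E_\gamma$ times, and distinct $\gamma$ give distinct central characters. Its direct summand with the central character of $\lambda+s\varpi$ is therefore a single Verma module $M_{\lambda+s\varpi}$. An element $z\in Z_2(\g)$ acts on this summand by a scalar. Passing to coinvariants shows that the scalar is $\chi_{\lambda,s\varpi}(z)$.

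The Verma module $M_{w\cdot\lambda}$ embeds in $M_\lambda$, and $M_{w\cdot\lambda}\otimes E$ has a filtration with quotients $M_{w\cdot\lambda+w\gamma}=M_{w\cdot(\lambda+\gamma)}$. Its summand with the same central character is $M_{w\cdot\lambda+s\,w\varpi}$, on which $z$ acts by $\chi_{w\cdot\lambda,\,s\,w\varpi}(z)$. The second summand is contained in the first, so the two scalars agree.
\end{proof}

\subsection{Derivations}
Differentiating \eqref{chi} at $s=0$, we obtain linear forms
\[
D_\varpi^\lambda(z)=\bigl\langle\pi_\lambda(z),\log\Delta_\varpi\bigr\rangle\,,\qquad\varpi\in\cE\ .
\]
They are all derivations at one and the same character:
\begin{equation}\label{der}
D_\varpi^\lambda(zz')=D_\varpi^\lambda(z)\,\chi_{\lambda,0}(z')+\chi_{\lambda,0}(z)\,D_\varpi^\lambda(z')\ .
\end{equation}
For $r\in R$ we have $\chi_{\lambda,s\varpi}(r)=r(\lambda)$, so these forms descend to $Z_2(\g)^\lambda$. Lemma \ref{lem-equiv} gives
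\begin{equation}\label{equiv}
D_{w\varpi}^{w\cdot\lambda}=D_\varpi^\lambda\ .
\end{equation}

\begin{lemma}\label{lem-indep}
For $\lambda$ outside a hypersurface of $\h^*$, the forms $D_\varpi^\lambda$, $\varpi\in\cE$, are linearly independent.
\end{lemma}

\begin{proof}
The ring $\C[G]$ is factorial and its units are constant. If $\varpi$ is a fundamental weight, then $\Delta_\varpi$ is irreducible. Indeed, its factors are eigenvectors for two opposite Borel subgroups acting on the left and on the right, and their weights are dominant with sum $\varpi$. The other $\Delta_\varpi$ are translates of these, so they are irreducible too. No two are proportional, as they restrict to different characters of the maximal torus. The forms $d\log\Delta_\varpi$ thus have poles along distinct prime divisors, and the germs $\log\Delta_\varpi$ are linearly independent. They are invariant under conjugation by the torus, so they remain independent as linear forms on the zero weight subalgebra $U^\h$.

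Let $\lambda_0\in\h^*$ be regular. Its coadjoint orbit is closed and its stabiliser is the torus. So evaluation at $\lambda_0$ maps $(S(\g)\otimes U)^G$ onto $U^\h$. We can therefore choose $|\cE|$ invariants $\bar z_j\in (S^{n_j}(\g)\otimes U)^G$ such that
\[
\det\bigl(\langle\bar z_j(\lambda_0),\log\Delta_\varpi\rangle\bigr)_{j,\varpi}\neq0\ .
\]
Lift them to elements $z_j\in Z_2(\g)$ by symmetrisation in the first factor. By property (b), the polynomial $\det(D_\varpi^\lambda(z_j))$ in $\lambda$ has a non-zero component of degree $\sum_j n_j$.
\end{proof}

\subsection{The lower bounds}

\begin{thm}\label{thm-lower}
There is a hypersurface of $\h^*$ such that the following holds for every $\lambda$ outside it and every $L\geq2$.
\begin{enumerate}
\item The algebra $Z_L(\g)^\lambda$ needs at least $(L-1)|\cE|$ generators, and $Z_L(\g)$ needs at least $\operatorname{rk}\g+(L-1)|\cE|$.
\item We have $\beta(Z_L(\g)^\lambda)>n(\varpi)$ for every $\varpi\in\cE$.
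\item We have $\beta(Z_L(sl(N))^\lambda)\geq d_N$.
\end{enumerate}
\end{thm}

\begin{proof}
We exclude the hypersurface of Lemma \ref{lem-indep}, and the weights for which $\lambda+\rho$ is singular. By \eqref{der}, a derivation which vanishes on a set of generators is zero.

\medskip
(1) For $a=2,\dots,L$, applying the counit to the factors other than $1$ and $a$ gives a filtered surjection $Z_L(\g)\to Z_2(\g)$. Composing with the $D_\varpi^\lambda$, we get $(L-1)|\cE|$ derivations of $Z_L(\g)^\lambda$ at a common character. Those attached to $a$ vanish on the copy of $Z_2(\g)$ in the factors $1$ and $b$ when $b\neq a$. So they are linearly independent, and they all vanish on $R$. On $Z_L(\g)$ we also have the partial derivatives of the common character with respect to $\lambda$. Their restrictions to $R$ are independent because $\lambda+\rho$ is regular. The number of generators is at least the number of independent derivations.

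\medskip
(2) By the surjections just used, we may assume that $L=2$. Fix an orbit $\mathcal O\subset\cE$, let $n$ be the value of $n(\varpi)$ on it, and put
\[
p_\varpi(\lambda)=\prod_{\alpha\,:\,\langle\varpi,\alpha^\vee\rangle>0}\langle\lambda+\rho,\alpha^\vee\rangle\ .
\]
Suppose that polynomials $f_\varpi$, $\varpi\in\mathcal O$, have degree less than $n$ and satisfy $f_{w\varpi}(w\cdot\lambda)=f_\varpi(\lambda)$. Then
\begin{equation}\label{vanish}
\sum_{\varpi\in\mathcal O}\frac{f_\varpi(\lambda)}{p_\varpi(\lambda)}=0\ .
\end{equation}
Indeed, the product of this sum with $\prod_{\alpha>0}\langle\lambda+\rho,\alpha^\vee\rangle$ is a $W$-skew polynomial in $\lambda+\rho$ whose degree is less than the number of positive roots.

Let $z$ have degree at most $n$. Since $\log\Delta_\varpi$ vanishes at $1$, property (a) shows that $D_\varpi^\lambda(z)$ has degree less than $n$ in $\lambda$. By \eqref{equiv} and \eqref{vanish}, the derivation $\sum_{\varpi\in\mathcal O}D_\varpi^\lambda/p_\varpi(\lambda)$ vanishes on $z$. This derivation is not zero, by Lemma \ref{lem-indep}. So the elements of degree at most $n$ do not generate.

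\medskip
(3) For $sl(N)$, the elements of $\cE$ correspond to the non-empty proper subsets $S$ of $\{1,\dots,N\}$. The function $\Delta_S$ is the principal minor with rows and columns in $S$, and $n(S)=k(N-k)$ for $|S|=k$. Set
\[
\tau_S=\sum_{\emptyset\neq S'\subset S}(-1)^{|S|-|S'|}\log\Delta_{S'}\,,\qquad
\widetilde D_S^\lambda(z)=\langle\pi_\lambda(z),\tau_S\rangle\ .
\]
Writing $g=1+y$, we have
\[
\log\Delta_{S'}(g)=\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\sum_{i_1,\dots,i_j\in S'}y_{i_1i_2}y_{i_2i_3}\cdots y_{i_ji_1}\ .
\]
By inclusion--exclusion, only the terms with $\{i_1,\dots,i_j\}=S$ remain in $\tau_S$. So $\tau_S$ vanishes to order at least $k$ at $1$, and is killed by the elements of $U$ of degree less than $k$.

Let $z$ have degree less than $k(N+1-k)$. By property (a), the degree of $\widetilde D_S^\lambda(z)$ in $\lambda$ is less than $k(N-k)$. The forms $\widetilde D^\lambda_S$ inherit \eqref{equiv}. By \eqref{vanish}, the derivation
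\[
\sum_{|S|=k}\frac{\widetilde D_S^\lambda}{p_S(\lambda)}
\]
vanishes on $z$. It is a linear combination of the $D_{S'}^\lambda$ in which those with $|S'|=k$ have non-zero coefficients, so it is not zero. Hence $\beta(Z_2(sl(N))^\lambda)\geq k(N+1-k)$. It remains to take $k=\lfloor(N+1)/2\rfloor$, which lies between $1$ and $N-1$.
\end{proof}

\begin{ex}
For $sl(N)$ we have $|\cE|=2^N-2$, so $Z_2(sl(N))$ needs at least $2^N+N-3$ generators. This gives $3$ for $N=2$ and $8$ for $N=3$, and both values are attained. In type $E_8$, the algebra $Z_2(\g)$ needs at least $8+881760$ generators, and one of them has degree at least $107$.
\end{ex}

\section{Highest-weight specialisation and the exact degree}\label{sec-spec}

We can now state the main result. Let $c$ be the Casimir element of Theorem \ref{thm-upper}.

\begin{thm}\label{thm-main}
Let $N\geq2$. There is a hypersurface in the space of weights of $sl(N)$ such that, for every $\lambda$ outside it and every $L\geq2$,
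\[
\beta\bigl(Z_L(sl(N))^\lambda\bigr)=\Bigl\lfloor\frac{(N+1)^2}{4}\Bigr\rfloor\ ,
\]
and the short traces generate $Z_L(sl(N))^\lambda$. Without specialisation, for every $L\geq 2$,
\[
\Bigl\lfloor\frac{(N+1)^2}{4}\Bigr\rfloor\ \leq\ \beta\bigl(Z_L(sl(N))\bigr)\ \leq\ N^2\ .
\]
\end{thm}

\begin{proof}
If $c(\lambda)\neq0$, then $Z_L(sl(N))^\lambda$ is a quotient of $Z_L(sl(N))[c^{-1}]$ in which $c^{-1}$ is a scalar. By Theorem \ref{thm-upper}, it is generated by the short traces, which have degree at most $d_N$. The opposite inequality is Theorem \ref{thm-lower}(3). The last statement follows from Proposition \ref{prop-RP}, and from the fact that $\beta$ cannot increase on passing to a quotient.
\end{proof}

The same argument shows that inverting any non-zero element of $R$ cannot bring the degree below $d_N$.

We give two consequences. The first concerns the Clebsch--Gordan series.

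\begin{corollary}
Let $V_1,\dots,V_L$ be irreducible finite-dimensional representations of $sl(N)$. If the highest weight $\lambda$ of $V_1$ satisfies $c(\lambda)\neq0$, then the short traces generate
\[
\End_{sl(N)}(V_1\otimes\dots\otimes V_L)\ .
\]
For each regular dominant integral weight $\mu$, this applies to $\lambda=n\mu$ for all $n$ beyond a bound which is independent of $L$ and of $V_2,\dots,V_L$.
\end{corollary}

\begin{proof}
The algebra $U(sl(N))^{\otimes L}$ maps onto $\End(V_1\otimes\dots\otimes V_L)$. So $Z_L(sl(N))^\lambda$ maps onto the invariant endomorphisms, and Theorem \ref{thm-upper} applies. The symbol of $c$ is a power of the discriminant, which does not vanish at $\mu$. So $c(n\mu)$ is a non-zero polynomial in $n$.
\end{proof}

The second shows that the traces of degree at most $d_N$ determine the whole centraliser. Let $Z'$ be the subalgebra of $Z_L(sl(N))$ which they generate. Let $c^{(1)}$ and $c^{(2)}$ be the element $c$ placed in the first and in the second factor. Both belong to $Z'$.

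\begin{corollary}
For $L\geq2$ we have, in the localisation of $U(sl(N))^{\otimes L}$ at $c^{(1)}c^{(2)}$,
\[
Z_L(sl(N))=Z'\bigl[1/c^{(1)}\bigr]\ \cap\ Z'\bigl[1/c^{(2)}\bigr]\ .
\]
\end{corollary}

\begin{proof}
The algebra $Z'$ is stable under permutations of the factors. So Theorem \ref{thm-upper} gives the inclusion from left to right. By Kostant's theorem \cite{Ko}, $U(sl(N))$ is free over its centre. Hence $U(sl(N))^{\otimes L}$ is free over the polynomial ring generated by the centres of the first two factors. In this ring $c^{(1)}$ and $c^{(2)}$ are coprime. An element of the right-hand side therefore lies in $U(sl(N))^{\otimes L}$, and it is invariant.
\end{proof}

\section{Conclusion}\label{sec-conc}

At a generic value of one weight, the commutative ring of invariants requires degree $N(N+1)/2$ when $L\geq3$ (Remark \ref{rem-comm}), and the diagonal centraliser requires degree $\lfloor(N+1)^2/4\rfloor$. Both numbers have a geometric meaning. A generator of depth $k$ involves $k$ eigenvalues of the first matrix. In the commutative ring their order matters, and the degree in the first matrix reaches the dimension of a flag variety. Commutators lower it to the dimension $k(N-k)$ of the Grassmannian. The extremal components of tensor products show that it cannot be lowered further.

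The main question left open is whether $\beta(Z_L(sl(N)))=d_N$ holds with no localisation. This is the case for $N=2$ by \cite{CGPV}, and for $N=3$ and $L=2$ by \cite{CPV}. A first step would be to find the element $c$ explicitly. It would also be interesting to know when the number of generators in Theorem \ref{thm-lower} is attained, and to find matching upper bounds outside type $A$. In any case, a presentation of the diagonal centraliser in higher rank must use a number of generators which is at least exponential in the rank.

\begin{thebibliography}{99}

\bibitem{BGG} I.N. Bernstein, I.M. Gelfand and S.I. Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys 28 (1973).

\bibitem{CGPV} N. Cramp\'e, J. Gaboriaud, L. Poulain d'Andecy and L. Vinet, \emph{Racah algebras, the centralizer $Z_n(\mathfrak{sl}_2)$ and its Hilbert--Poincar\'e series}, Ann. Henri Poincar\'e 23 (2022).

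\bibitem{CPV} N. Cramp\'e, L. Poulain d'Andecy and L. Vinet, \emph{A Calabi--Yau algebra with $E_6$ symmetry and the Clebsch--Gordan series of $sl(3)$}, J. Lie Theory 31 (2021).

\bibitem{EV} P. Etingof and A. Varchenko, \emph{Geometry and classification of solutions of the classical dynamical Yang--Baxter equation}, Comm. Math. Phys. 192 (1998).

\bibitem{Go} D. Goel, \emph{Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\geq3$}, arXiv:2611.26641.

\bibitem{Ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem{Ku} E.N. Kuzmin, \emph{On the Nagata--Higman theorem}, in: Mathematical Structures, Computational Mathematics, Mathematical Modelling, Sofia, 1975.

\bibitem{Le} J. Lepowsky, \emph{Algebraic results on representations of semisimple Lie groups}, Trans. Amer. Math. Soc. 176 (1973).

\bibitem{LS} T. Levasseur and J.T. Stafford, \emph{Invariant differential operators and an homomorphism of Harish-Chandra}, J. Amer. Math. Soc. 8 (1995).

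\bibitem{PRV} K.R. Parthasarathy, R. Ranga Rao and V.S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967).

\bibitem{Pr} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).

\bibitem{Ra} Yu.P. Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Math. USSR Izv. 8 (1974).

\bibitem{VL} M.R. Vaughan-Lee, \emph{An algorithm for computing graded algebras}, J. Symbolic Comput. 16 (1993).

\end{thebibliography}

\end{document}
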